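# Deterministic Local Cut Detection in Almost-Optimal Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local cut detection asks whether a seed vertex of a directed graph lies in a set of volume at most $\nu$ with at most $k$ outgoing edges, allowing the returned set to have volume $O(k\nu)$. The known time bounds are $O(k^2\nu)$ with randomization, and $k^{O(k)}\nu$ or $\tilde O(k\nu^{3/2})$ without. We give two deterministic algorithms. The first runs in time $(k\nu)^{1+o(1)}$, which is optimal up to the subpolynomial factor, even among randomized algorithms. The second is elementary and runs in time $O(k^4\nu)$. Both make $O(k\nu)$ queries. This answers one question of Forster and Yang, and answers another up to the subpolynomial factor.

## 1. Introduction

Let $G$ be a directed multigraph with positive integer capacities. Unit capacities give the usual unweighted problem. A *query* $(v,i)$ returns the $i$-th edge leaving $v$, or says that there is none. Queries take constant time, and an algorithm may attach working data to the vertices it has seen.

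For a vertex set $X$, let $d(X)$ be the total capacity of the edges leaving $X$, and let $\operatorname{vol}(X)$ be the number of edges with tail in $X$. Fix a seed $s$ and integers $k\ge0$ and $\nu\ge1$, and put $K=k+1$. A set $S$ is **small** if
$$s\in S,\qquad d(S)\le k,\qquad \operatorname{vol}(S)\le\nu .$$

> **Local cut detection.** Either return a set $X\ni s$ with $d(X)\le k$ and $\operatorname{vol}(X)=O(K\nu)$, or correctly report that no small set exists.

Forster and Yang [FY] bound the number of interior edges by $\Delta$ instead. Their problem is solved by taking $\nu=\Delta+k$.

### Previous results

| Reference | Time | Type |
|---|---|---|
| Chechik et al. [CHILP] | $k^{O(k)}\nu$ | deterministic |
| Nanongkai et al. [NSY], for vertex cuts | $\tilde O(k\nu^{3/2})$ | deterministic |
| Forster and Yang [FY]; Forster et al. [FNSYY] | $O(k^2\nu)$ | Monte Carlo |
| **Theorem 1** | $(k\nu)^{1+o(1)}$ | deterministic |
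| **Theorem 2** | $O(k^4\nu)$ | deterministic |

The algorithm of [FNSYY] makes $O(k\nu)$ queries. It also has a $(1+\varepsilon)$-approximate version with running time $O(k\nu/\varepsilon)$. To my knowledge these bounds have not been improved, and this algorithm is still the one used in recent work [AHKR, ALLS, PPRV].

Forster and Yang close with three questions:

1. Is the $O(k)$ slack in the volume explained by a query lower bound?
2. Can the running time be reduced to $O(k\nu)$?
3. Is there a deterministic algorithm that is linear in $\nu$ and avoids the exponential dependence on $k$?

### New results

Write $\chi(x)$ for a factor of the form $\exp(O(\log^{167/168}x\,\log\log x))=x^{o(1)}$.

**Theorem 1.** *Local cut detection can be solved deterministically with $O(K\nu)$ queries in time $K\nu\cdot\chi(K\nu)$. A returned set has volume less than $K(\nu+1)$.*

**Theorem 2.** *Local cut detection can be solved deterministically with $O(K\nu)$ queries in time $O(K^4\nu)$. If a small set exists, the returned set contains a small set.*

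For $\nu\ge 2k$, even randomized algorithms need $\Omega(K\nu)$ queries (Section 5). So Theorem 1 determines the time complexity up to a subpolynomial factor, and answers Question 2 up to that factor. It improves on $O(k^2\nu)$ by a factor $k^{1-o(1)}$ whenever $k\ge\exp(\log^{0.995}\nu)$, and in particular for $k\ge\nu^{\Omega(1)}$. Theorem 2 answers Question 3, and its last sentence gives a negative answer to Question 1.

We do not obtain time exactly $O(k\nu)$. When $k$ is very small relative to $\nu$, the randomized bound $O(k^2\nu)$ can still be below both of ours. In that range the gain is determinism.

Theorem 1 follows from a local version of almost-linear-time maximum flow.

**Theorem 3.** *Given an integer $F\ge1$, one can deterministically find a set $X\ni s$ with $d(X)+\operatorname{vol}(X)<F$, or report that there is none, with $O(F)$ queries in time $F\chi(F)$.*

*Proof of Theorem 1.* Multiply all capacities by $\nu+1$ and take $F=K(\nu+1)$. A small set has value at most $k(\nu+1)+\nu<F$. Any set of value less than $F$ has original cut capacity at most $k$ and volume less than $F$. ∎

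Section 6 treats vertex cuts, gives a $(1+\varepsilon)$-approximation in time $(\nu/\varepsilon)^{1+o(1)}$, and speeds up the computation of maximal $k$-edge-connected subgraphs.

### Methods and credit

Formulating a local cut problem as a flow problem with a sink at every vertex is standard [OZ, NSY]. A fast static flow algorithm does not apply directly, because we do not know which part of the graph to give it.

For Theorem 3 we let an interior point method decide what to read. We use the potential of Chen et al. [CKLPPS], the treatment of edge insertions of van den Brand, Liu and Sidford [BLS], and the data structure of Chen et al. [CKLMP]. The new step is to explore a node when its sink is half full, and then to impose a positive *lower* bound on the flow into that sink. These lower bounds limit the number of explored nodes, cost little potential, and do not change the optimum.

For Theorem 2 we represent explored volume by a few terminals. They are roots of blocks of a residual search tree, an idea from [CHILP]. The new step is to compare minimum cuts at three capacity scales, which shows that $O(K)$ batches of terminals suffice.

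## 2. Reduction to out-degree two

If $s$ has no outgoing edge, return $\{s\}$. Otherwise define a graph $G'$ whose *nodes* are the edges of $G$. Let $\operatorname{first}(v)$ be the first edge leaving $v$. A node $e=(u,v)$ has up to two outgoing *arcs*:

- an arc of infinite capacity to the next edge in the list of $u$, if there is one;
- an arc with the capacity of $e$ to $\operatorname{first}(v)$, if $v$ has an outgoing edge.

Loops of $G'$ are discarded. The seed is $s'=\operatorname{first}(s)$, and $d'$ denotes cut capacity in $G'$.

**Lemma 4.**

*(a) For each $S\ni s$ there is $S'\ni s'$ with $|S'|=\operatorname{vol}(S)$ and $d'(S')\le d(S)$.*

*(b) Each $Y\ni s'$ with $d'(Y)<\infty$ gives, in time $O(|Y|)$, a set $X(Y)\ni s$ with $\operatorname{vol}(X(Y))\le|Y|$ and $d(X(Y))\le d'(Y)$. The map $Y\mapsto X(Y)$ preserves inclusion.*

*Proof.* For (a), let $S'$ be the set of edges with tail in $S$.

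For (b), let $X_0=\{u:\operatorname{first}(u)\in Y\}$. Since no infinite arc leaves $Y$, every edge with tail in $X_0$ belongs to $Y$. Let $X(Y)$ consist of $X_0$ and its out-neighbours of out-degree zero. Its volume is at most $|Y|$. If $e=(u,v)$ leaves $X(Y)$, then $e\in Y$, while $\operatorname{first}(v)$ exists and is not in $Y$. So the arc from $e$ to $\operatorname{first}(v)$ leaves $Y$. ∎

We may truncate all capacities of $G'$ at $F$ for Theorem 3, and at $K$ for Theorem 2. This does not change the sets sought.

In Sections 3 and 4 we work in $G'$ and drop the primes. Out-degrees are then at most two, and $|Y|$ replaces volume. To **explore** a node is to read its outgoing arcs, which takes $O(1)$ queries. We write $R$ for the set of explored nodes and $H$ for the graph of the arcs read so far. A node is **discovered** if it is $s$ or the head of an arc of $H$. Only discovered nodes are explored.

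## 3. Proof of Theorem 3

We seek $Y\ni s$ with $d(Y)+|Y|<F$. Capacities $c(e)$ lie in $\{1,\dots,F\}$.

### 3.1 Cited tools

We use two published results. First, a maximum flow and a minimum $s$–$t$ cut in a network with $M$ arcs and polynomially bounded integer capacities can be computed deterministically in time $M\chi(M)$ [BCK+].

The second is the min-ratio cycle solver of [CKLMP, Definition 3.7 and the accompanying theorem]. Below, circulations may have negative entries.

**Fact 5.** *For each $M$ there are a number $\kappa\in[1/\chi(M),1]$ and a deterministic data structure with the following properties.*

*It takes parameters $\rho,\eta>0$ and maintains a circulation $f$ on a graph with at most $M$ nodes and $M$ arcs. Each arc has a length $\hat\ell_e>0$ and a gradient $\hat g_e$. All numbers have $\operatorname{polylog}M$ bits. Put $\|h\|=\sum_e\hat\ell_e|h_e|$. The operations are:*

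- *Insert an arc, with flow $0$.*
- *Step. One of two things happens.*
  - *The step fails, and certifies that no circulation $h$ has $\hat g^\top h<-(\rho/\kappa)\|h\|$.*
  - *The step adds to $f$ a circulation $h$ with $\hat g^\top h=-\rho\eta$ and $\|h\|\le\eta$, and reports some arcs with their current flows. Every unreported arc satisfies $\hat\ell_e|f(e)-\bar f(e)|\le\eta$, where $\bar f(e)$ is its flow when last reported or inserted.*
- *Update the length and gradient of an arc just reported.*

*A run with $N$ steps takes time $(M+N)\chi(M)$, including all insertions, reports and updates.*

In the notation of [CKLMP], the quality is $q=\rho$, the accuracy is $\epsilon=\eta$, and the step size is $\Gamma=\rho\eta$.

### 3.2 The algorithm

Set
$$M=22F,\quad \delta=\frac1{4M},\quad \Lambda=\ln(4M),\quad \alpha=\frac1{20\Lambda},\quad \rho=\frac{\kappa\alpha}4,\quad \eta=\frac{\rho}{200}.$$
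Then $\Lambda>4$ and $(4M)^\alpha\le2$.

We maintain a network $\mathcal N$ on the discovered nodes and a new node $t$. Nodes can be allocated in the solver in advance. Each arc has an open interval of allowed flow values.

| Arc | Interval |
|---|---|
| arc $e$ of $H$ | $(-\delta,\ c(e))$ |
| sink arc $(v,t)$, for $v$ discovered and unexplored | $(-\delta,\ F)$ |
| sink arc $(v,t)$, for $v$ explored | $(1/4,\ 1)$ |
| return arc $e_0=(t,s)$ | $(-\infty,\ F)$ |

For $e\ne e_0$ with interval $(a,b)$, define
$$\psi_e(x)=(x-a)^{-\alpha}+(b-x)^{-\alpha},\qquad \ell_e(x)=(x-a)^{-1-\alpha}+(b-x)^{-1-\alpha}.$$
For the return arc, define
$$\psi_{e_0}(x)=M\ln(F-x),\qquad \ell_{e_0}(x)=\frac M{F-x}.$$
The potential is $\Psi(f)=\sum_e\psi_e(f(e))$. The solver is given rounded values satisfying
$$\ell_e(\bar f(e))\le\hat\ell_e\le2\ell_e(\bar f(e)),\qquad |\hat g_e-\psi_e'(\bar f(e))|\le\eta\hat\ell_e. \tag{1}$$

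Initially $R=\emptyset$, the only arcs are $(s,t)$ and $e_0$, and $f=0$. Repeat the following round.

1. Call *Step*. If it fails, compute a minimum $s$–$t$ cut of $\mathcal N-e_0$, with the upper endpoints of the intervals as capacities. Return its source side.
2. Set $\bar f(e)=f(e)$ for the reported arcs. If $\bar f(e_0)\ge F-1/2$, return "none".
3. For each reported arc $(v,t)$ with $v$ unexplored and $f(v,t)\ge1/2$, explore $v$. Change the interval of $(v,t)$ to $(1/4,1)$. Insert the new arcs of $H$ and the sink arcs of newly discovered nodes.
4. Update the reported arcs so that (1) holds.

### 3.3 Running time

**Lemma 6.** *Suppose that $\bar f(e)$ lies in the interval of $e$, that (1) holds, and that $\hat\ell_e|y-\bar f(e)|\le2\eta$. Then $y$ lies in the interval, and its distance to each finite endpoint is within $2\%$ of that of $\bar f(e)$. Moreover,*
$$\ell_e(y)\ge\hat\ell_e/3,\qquad |\psi_e'(y)-\hat g_e|\le11\eta\hat\ell_e .$$

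*Proof.* Let $z$ be the distance from $\bar f(e)$ to a finite endpoint. Then $\hat\ell_e\ge1/(2z)$. This is clear for $e_0$, and for the other arcs it follows from $z\le4M$. Hence $|y-\bar f(e)|\le4\eta z\le z/50$.

Each term $z^{-1-\alpha}$ or $z^{-1}$ in $\ell_e$ and $\psi'_e$ therefore changes by a factor between $(1+4\eta)^{-2}$ and $(1-4\eta)^{-2}$. Both bounds lie within $1\pm10\eta$. So $\ell_e$ and $\psi'_e$ each change by at most $10\eta\,\ell_e(\bar f(e))$. Now apply (1). ∎

**Lemma 7.** *The following hold throughout the algorithm.*

*(a) Every $f(e)$ lies in its interval. Also $f(v,t)\le3/4$ for unexplored $v$, and $F-f(e_0)\ge1/4$.*

*(b) $|R|\le5F$, and $\mathcal N$ has at most $M$ nodes and $M$ arcs.*

*(c) Each successful step lowers $\Psi$ by at least $\rho\eta/2$.*

*(d) $\sum_{e\ne e_0}\psi_e(f(e))\le3M\Lambda$, and there are at most $6M\Lambda/(\rho\eta)$ successful steps.*

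*Proof.* We use induction over the rounds.

(a) Before a step, $\hat\ell_e|f(e)-\bar f(e)|\le\eta$ for all $e$. Since $\|h\|\le\eta$, Lemma 6 applies along the whole segment from $f$ to $f+h$. So the flow stays within the intervals.

Before the step we also have $\bar f(v,t)<1/2$ for unexplored $v$, and $F-\bar f(e_0)>1/2$. By the $2\%$ bound, afterwards $f(v,t)\le3/4$ and $F-f(e_0)\ge1/4$. In particular, when $v$ is explored, $f(v,t)\in[1/2,3/4]$, which is inside the new interval. New arcs have flow $0$, which is inside their intervals.

(b) At most $2|R|+1$ nodes are discovered, so at most $|R|+1$ of them are unexplored. Conservation at $t$ gives
$$F>f(e_0)=\sum_v f(v,t)\ge\frac{|R|}4-\delta(|R|+1)\ge\frac{|R|}5-\frac1{20}.$$
Thus $|R|\le5F$. The numbers of nodes and arcs are at most $4|R|+2\le M$.

(c) Integrating along the segment and using Lemma 6,
$$\Psi(f+h)-\Psi(f)\le\hat g^\top h+11\eta\|h\|\le-\rho\eta+11\eta^2\le-\rho\eta/2 .$$

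(d) When an arc $e\neq e_0$ is inserted or changes its interval, its flow is at distance at least $\delta$ from both endpoints. So $\Psi$ rises by at most $4$. There are at most $2M$ such events, counting the initial sink arc. After $N$ successful steps, therefore,
$$\Psi(f)\le M\ln F+8M-N\rho\eta/2.$$
By (a), the return arc contributes at least $-M\ln4$. Hence
$$\sum_{e\ne e_0}\psi_e(f(e))+N\rho\eta/2\le M\ln(4F)+8M\le3M\Lambda .$$
Both terms on the left are nonnegative, which proves (d).

Finally, the numbers given to the solver stay in the range it requires. By (a) and (d), the distance from $f(e)$ to a finite endpoint is at least $(3M\Lambda)^{-1/\alpha}=e^{-O(\log^2M)}$. It is also at most $4M$; for $e_0$, use $f(e_0)\ge-M\delta$. So (1) can be met with $\operatorname{polylog}M$ bits. ∎

By (b), the algorithm makes $O(F)$ queries. By (d), it takes $M\chi(M)$ steps. With Fact 5 and one static minimum cut computation, the total time is $F\chi(F)$.

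### 3.4 Correctness

**Lemma 8.** *If the algorithm returns "none", then $d(Y)+|Y|\ge F$ for every $Y\ni s$.*

*Proof.* Sum the conservation equations over the discovered nodes of $Y$. The arcs of $H$ leaving this set carry at most $d(Y)$ in total. Each sink arc carries less than $1$, by Lemma 7(a). Each arc of $H$ entering the set carries at least $-\delta$. Therefore
$$F-\tfrac12\le f(e_0)\le d(Y)+|Y|+M\delta=d(Y)+|Y|+\tfrac14 .$$
The claim follows by integrality. ∎

**Lemma 9.** *If a step fails, the returned set $Y$ satisfies $d(Y)+|Y|<F$.*

*Proof.* It suffices to show that the minimum cut in line 1 has capacity less than $F$. Its source side $Y$ then contains no unexplored node, since such a node has a sink arc of capacity $F$. So all arcs leaving $Y$ have been read, and the cut has capacity exactly $d(Y)+|Y|$.

Suppose instead that $\mathcal N-e_0$ has a nonnegative $s$–$t$ flow $f^\circ$ of value $F$ within these capacities. On $\mathcal N-e_0$, decompose $f^\circ-f$ into simple $s$–$t$ paths and cycles that agree with it in sign on every arc. Discard the cycles. Let $h$ be the sum of the paths, closed to a circulation by setting $h_{e_0}=F-f(e_0)>0$.

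On each arc $e\ne e_0$, the value $f(e)+h_e$ lies between $f(e)$ and $f^\circ(e)$. Also $h_e\ge0$ on every sink arc, because a simple $s$–$t$ path never leaves $t$. Thus $f(e)+h_e$ lies in the closure of the interval of $e$. This includes the arcs with lower bound $1/4$.

Let $e\neq e_0$ have interval $(a,b)$, and put $x=f(e)$. Then
$$\psi_e'(x)h_e+\alpha\ell_e(x)|h_e|=
\begin{cases}2\alpha(b-x)^{-1-\alpha}|h_e|&\text{if }h_e\ge0,\\ 2\alpha(x-a)^{-1-\alpha}|h_e|&\text{if }h_e<0.\end{cases}$$
Since $x+h_e\in[a,b]$, this is at most $2\alpha\psi_e(x)$. For $e_0$, the left side equals $-(1-\alpha)M$. Summing over all arcs and using Lemma 7(d),
$$\sum_e\psi'_e(f(e))h_e+\alpha\sum_e\ell_e(f(e))|h_e|\le-(1-\alpha)M+6\alpha M\Lambda<0 .$$
Lemma 6 with $y=f(e)$ now gives
$$\hat g^\top h\le-\Big(\frac\alpha3-11\eta\Big)\|h\|<-\frac\alpha4\|h\|=-\frac\rho\kappa\|h\| .$$
This contradicts the failure of the step. ∎

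Lemmas 4 and 7–9 prove Theorem 3.

## 4. Proof of Theorem 2

This section uses only augmenting paths and submodularity. We work in the graph of Section 2, where a set $S\ni s$ is small if $d(S)\le k$ and $|S|\le\nu$.

### 4.1 Terminals and exploration

Besides $R$ and $H$, we keep a multiset $T$ of discovered nodes, called *terminals*. All three start empty and only grow. Let $d_H(Y)$ be the capacity of the arcs of $H$ leaving $Y$, and let $T(Y)$ count the terminals in $Y$ with multiplicity. For a positive integer $p$, define
$$\phi_p(Y)=p\,d_H(Y)+T(Y),\qquad \Phi_p=\min_{Y\ni s}\phi_p(Y).$$
Here $Y$ ranges over node sets of the whole graph. Each value $\phi_p(Y)$ is nondecreasing over time, and $\Phi_{jp}\le j\Phi_p$ for $j\ge1$.

Since $\phi_p$ is submodular, it has a minimizer $X_p$ contained in all the others. To compute it, multiply the capacities of $H$ by $p$ and join each terminal to a sink by a unit arc. Then $\Phi_p$ is the maximum flow value from $s$, and $X_p$ is the set reachable from $s$ in the residual network.

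We will choose an integer $q$ and maintain the invariant
$$T(S)<q\quad\text{for every small set }S. \tag{2}$$
An **exploration step** does the following.

- If $\Phi_q\ge Kq$, stop and return "none".
- Otherwise, if $X_q\subseteq R$, stop and return $X_q$.
- Otherwise, explore a node of $X_q\setminus R$.

**Lemma 10.** *Assume (2). If $\Phi_q\ge Kq$, no small set exists. If $X_q$ is returned, then $d(X_q)\le k$, and $S\cap X_q$ is small for every small $S$.*

*Proof.* A small set $S$ has $\phi_q(S)<kq+q=Kq$. This proves the first claim.

If $X_q$ is returned, then $d=d_H$ on subsets of $X_q$. So $d(X_q)\le\Phi_q/q<K$. By submodularity,
$$q\,d(S\cap X_q)\le\phi_q(S\cap X_q)\le\phi_q(S)+\phi_q(X_q)-\phi_q(S\cup X_q)\le\phi_q(S)<Kq.\qquad∎$$

We maintain the flow for $\Phi_q$ by augmenting paths, stopping when its value reaches $Kq$. Between augmentations the residual network only gains arcs. One graph search, resumed after each insertion, therefore maintains $X_q$ and a list of its unexplored nodes. We restart the search after each augmentation. In terms of the final $R$ and $T$, the total cost is
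$$O\big(Kq\,|R|+|T|\big). \tag{3}$$

**The case $\nu<10K^2$.** Take $q=\nu+1$, repeat exploration steps, and add each explored node to $T$. Then (2) holds. Every minimizer contains the node being explored, so each step raises $\Phi_q$ by at least one. Hence $|R|\le Kq$, and the time is $O(K^2\nu^2)=O(K^4\nu)$.

From now on assume $\nu\ge10K^2$, and set
$$q=10K^2,\qquad \beta=\lceil2\nu/q\rceil .$$
Then $2\nu\le q\beta\le3\nu$.

### 4.2 Two lemmas

The first lemma says that a set which fails to contain $X_p$ is far from optimal at the scale $p+q$.

**Lemma 11.**

*(a) If $s\in Y\subsetneq X_p$, then $d_H(Y)\ge d_H(X_p)+1$.*

*(b) If $s\in Y$ and $X_p\not\subseteq Y$, then $\phi_{p+q}(Y)\ge\Phi_{p+q}+q$.*

*Proof.* For (a), we have $\phi_p(Y)>\phi_p(X_p)$ and $T(Y)\le T(X_p)$. So $d_H(Y)>d_H(X_p)$, and both are integers.

For (b), note that $\phi_{p+q}=\phi_p+q\,d_H$. Applying (a) to $Y\cap X_p$ gives $\phi_{p+q}(Y\cap X_p)\ge\phi_{p+q}(X_p)+q$. By submodularity,
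$$\phi_{p+q}(Y)\ge\phi_{p+q}(Y\cup X_p)+\phi_{p+q}(Y\cap X_p)-\phi_{p+q}(X_p)\ge\Phi_{p+q}+q .\qquad∎$$

The second lemma takes the place of random sampling.

**Lemma 12.** *Suppose $d_H(X_p)\le k$ and $W\subseteq X_p$ has $2q\beta$ nodes. In time $O(K|R|)$ one can find a multiset $P$ of $q$ nodes of $X_p$ such that, for every small set $S$,*
$$P(S)\le k+|W\cap S|/\beta .$$

*Proof.* Write $X=X_p$. In $H$, merge all nodes outside $X$ into a new sink and delete the arcs leaving that sink. By Lemma 11(a), $X$ is the source side of the unique minimum cut. Compute an integral maximum flow with at most $k$ augmentations. By uniqueness, the set reachable from $s$ in the residual network is $X$. Let $A$ be a search tree of residual arcs that is rooted at $s$ and spans $X$.

For a small set $S$, the residual capacity leaving $S\cap X$ equals
$$d_H(S\cap X)-d_H(X)\le d_H(S)-d_H(S\cup X)\le k.$$
So at most $k$ arcs of $A$ leave $S$.

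Group nodes of $W$ into blocks by processing $A$ from the leaves up. Each node passes a bundle of fewer than $\beta$ ungrouped nodes of $W$ to its parent. At a node $v$, collect the bundles of its children one at a time, together with the bundle $\{v\}$ if $v\in W$. Whenever the collection has at least $\beta$ nodes, declare it a block with *root* $v$ and start a new collection. Pass the remainder up.

Each block has between $\beta$ and $2\beta$ nodes, and fewer than $\beta$ nodes remain at the end. So there are at least $q$ blocks. Let $P$ consist of the roots of $q$ of them.

Associate with each block the tree paths from its root to its members. Different blocks use disjoint sets of arcs: the arc into a node $u$ is used only by the block that receives the bundle of $u$.

Now consider a block whose root lies in $S$. Either one of its paths has an arc leaving $S$, or all its members lie in $W\cap S$. At most $k$ blocks are of the first kind, and at most $|W\cap S|/\beta$ are of the second. ∎

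### 4.3 The algorithm

Repeat the following **phase** until the algorithm stops.

1. Perform $2q\beta$ exploration steps. Let $W$ be the set of nodes they explore.
2. If $\Phi_q\ge Kq$, return "none".
3. Compute $X_{2q}$. If $W\subseteq X_{2q}$, apply Lemma 12 with $p=2q$ and add $P$ to $T$.

Lemma 12 applies in line 3 because $d_H(X_{2q})\le\Phi_{2q}/(2q)\le\Phi_q/q<K$.

**Lemma 13.** *Every completed phase raises $\Phi_{2q}+\Phi_{3q}$ by at least $q$.*

*Proof.* Let $Z$ be the set $X_{2q}$ computed in line 3.

Suppose $W\subseteq Z$, and consider any $Y\ni s$ just before $P$ is added. If $Z\not\subseteq Y$, then already $\phi_{3q}(Y)\ge\Phi_{3q}+q$, by Lemma 11(b) with $p=2q$. If $Z\subseteq Y$, then adding $P$ raises $\phi_{3q}(Y)$ by $q$. So $\Phi_{3q}$ rises by at least $q$.

Otherwise, take $v\in W\setminus Z$. Just before $v$ was explored, it belonged to $X_q$. At that moment $\phi_{2q}(Z)\ge\Phi_{2q}+q$, by Lemma 11(b) with $p=q$. The value $\phi_{2q}(Z)$ has not decreased since, and in line 3 it equals $\Phi_{2q}$. So $\Phi_{2q}$ rose by at least $q$ during the phase. ∎

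**Queries and output size.** After $5K$ completed phases we would have
$$5\Phi_q\ge\Phi_{2q}+\Phi_{3q}\ge5Kq,$$
and the next exploration step would stop. So at most $5K$ phases explore any nodes, and
$$|R|\le5K\cdot2q\beta\le30K\nu .$$
This bounds both the number of queries and the size of a returned set. The argument did not use (2).

**Correctness.** The sets $W$ of different phases are disjoint. By Lemma 12, every small set $S$ satisfies, at all times,
$$T(S)\le5Kk+\nu/\beta<q/2+q/2=q.$$
So (2) holds and Lemma 10 applies. Lemma 4 transfers the conclusions to the original graph, including the claim that the returned set contains a small set if one exists.

**Time.** By (3), maintaining $X_q$ costs $O(K^4\nu)$. We also keep the flow for $\Phi_{2q}$ from phase to phase, augmenting it only when line 3 computes $X_{2q}$. Its value is then below $2Kq$, so this too costs $O(Kq|R|)=O(K^4\nu)$. The at most $5K$ applications of Lemma 12 cost $O(K^3\nu)$. This proves Theorem 2. ∎

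## 5. A matching lower bound

The following elementary bound holds even if incoming edges can be queried.

**Proposition 14.** *Let $\nu>k$, and allow the returned set any fixed volume bound $B\ge\nu$. An algorithm that solves local cut detection on unweighted graphs with probability at least $2/3$ needs at least $K(\nu-k)/3$ queries.*

*Proof.* Let $Z$ be a complete digraph on more than $\max(B,K)$ vertices. Join $s$ to $K$ distinct vertices of $Z$ by internally disjoint directed paths, each with $\nu-k$ internal vertices. Add an edge from each vertex of $Z$ to each vertex outside $Z$. Put each path edge last in the incoming list of its head. Call this graph $G_0$.

A set $X\ni s$ with $d(X)\le k$ contains one of the paths entirely. It therefore meets $Z$, hence contains $Z$, and hence contains every vertex. Its volume exceeds $B$, so the only valid answer on $G_0$ is "none".

For an internal path vertex $u$, obtain $G_u$ by deleting the edge leaving $u$. The vertices of the path from $s$ to $u$ form a small set in $G_u$, so "none" is invalid there.

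Thus, for each of the $K(\nu-k)$ choices of $u$, a run on $G_0$ must with probability at least $1/3$ make a query whose answer differs in $G_u$. Each query has this property for at most one $u$. Summing over $u$ proves the bound. ∎

## 6. Consequences

The theorem of [FY] also guarantees that the returned set is *minimal*: every proper subset containing $s$ has a larger cut. We get this by replacing $X$ with the smallest source side of a minimum cut between $s$ and the complement of $X$. This single flow computation fits within either time bound.

**Corollary 15 (no slack).** *With $O(K\nu)$ deterministic queries, one can find a small set or report that none exists.*

*Proof.* Run Theorem 2. If it returns $X$, read all edges with tail in $X$ and test all subsets of $X$. ∎

This may take exponential time, but it shows that the slack is not forced by query complexity.

**Corollary 16 (approximation).** *Allow positive real capacities and real $k>0$, and let $0<\varepsilon\le1$. In deterministic time $(\nu/\varepsilon)^{1+o(1)}$ one can return $X\ni s$ with $d(X)\le(1+\varepsilon)k$ and $\operatorname{vol}(X)\le4\nu/\varepsilon$, or report that no small set exists.*

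*Proof.* Apply Theorem 3 with capacities $\lceil2\nu c(e)/(\varepsilon k)\rceil$ and $F=\lfloor2\nu/\varepsilon+2\nu\rfloor+1$. At most $\nu$ edges leave a small set, so its value is at most $(2\nu/\varepsilon+\nu)+\nu<F$. A returned set has value at most $2\nu/\varepsilon+2\nu$, which gives both bounds. ∎

**Corollary 17 (vertex cuts).** *The time and query bounds of Theorems 1 and 2 also hold if $d(X)$ is replaced by the number of out-neighbours of $X$ outside $X$. The returned set has volume $O(K\nu)$.*

*Proof.* Use the standard splitting. Replace each vertex $v$ by an edge $(v^-,v^+)$ of capacity $1$, and each edge $(u,v)$ by an edge $(u^+,v^-)$ of capacity $K$. The seed is $s^+$.

Let $S\ni s$ have volume at most $\nu$ and at most $k$ out-neighbours. Take all $u^+$ with $u\in S$, and the heads of their outgoing edges. This set has volume at most $2\nu$ and cut capacity at most $k$.

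Conversely, let $X'\ni s^+$ have cut capacity at most $k$, and put $X=\{v:v^+\in X'\}$. Then $\operatorname{vol}(X)\le\operatorname{vol}(X')$. For each out-neighbour $v\notin X$ of $X$, the edge $(v^-,v^+)$ leaves $X'$. ∎

Finally, consider computing the maximal $k$-edge-connected subgraphs of an unweighted digraph with $m$ edges and no isolated vertices, for $1\le k\le m$. For sparse graphs, the published bounds are $\tilde O(k^{3/2}m^{3/2})$ with randomization [FY, FNSYY] and $\tilde O(k^{O(k)}m^{3/2})$ without [CHILP]. Combining the earlier local algorithm with the recent directed minimum cut algorithm of [FLSW] would give randomized time $km^{3/2+o(1)}$.

**Corollary 18.** *These subgraphs can be computed deterministically in time $km^{3/2+o(1)}$, and with high probability in time $\sqrt k\,m^{3/2+o(1)}$.*

*Proof.* We follow the scheme of [CHILP]. Suppose a *global call* finds a cut with fewer than $k$ edges in a subgraph with $\mu$ edges, if there is one, in time $O(\mu\tau)$. One can take $\tau=O(k\log m)$ deterministically [Gab], or $\tau=m^{o(1)}$ with high probability [FLSW].

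We split the graph into pieces along such cuts and delete the edges between pieces. No split separates a $k$-edge-connected subgraph.

The *baseline* method for a piece with $\mu$ edges first discards the vertices of out-degree below $k$. It then splits the remaining at most $\mu/k$ vertices by global calls. This costs $O(\mu^2\tau/k)$ plus linear time.

Fix $\nu\le m$. If $\nu<2k$, use the baseline alone, in time $O(m^2\tau/\nu)$. Otherwise, hand every piece with at most $k(\nu+1)$ edges to the baseline, at total cost $O(m\nu\tau)$. Call the other unfinished pieces *active*.

Keep a worklist that initially holds all vertices and receives the endpoints of every deleted edge. Remove vertices from it one at a time. If the vertex lies in an active piece, run Theorem 1 from it with parameters $k-1$ and $\nu$, in the piece and in its reverse. A returned set has volume below $k(\nu+1)$, so it is a proper subset of the piece. Split it off and hand it to the baseline. There are $O(m)$ local calls in total.

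When the worklist is empty, no active piece has a nonempty set $S$ of volume at most $\nu$ with fewer than $k$ outgoing edges. Indeed, some vertex of $S$ was processed after the last deletion of an edge incident to $S$, or after the start if there was none. That vertex would have gone to the baseline. The same holds in the reverse graph.

At this point make a global call on an active piece, and then return to the worklist. If the call finds no cut, the piece is finished. Otherwise we split it, and each side has more than $\nu-k\ge\nu/2$ interior edges. These global splits form a binary tree whose leaves are disjoint sets of this kind. So there are $O(m/\nu)$ such calls.

The total time is
$$m(k\nu)^{1+o(1)}+O(m^2\tau/\nu+m\nu\tau).$$
Take $\nu=\lceil\sqrt m\,\rceil$ in the deterministic case and $\nu=\lceil\sqrt{m/k}\,\rceil$ in the randomized case. ∎
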